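\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OH}{\Omega_{\rm H}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Black hole superradiance with arbitrary multi-mode seeds:\\ end states, quenching thresholds and the Regge gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A light bosonic field can spin down a rotating black hole through the superradiant instability. Numerical studies of two-mode initial data have indicated that a seed with a few percent of the black hole mass can quench the instability, and that the hole spins down all the same. We treat the quasi-adiabatic equations analytically. For any finite or countable set of modes, any seed and general rates of the correct sign, we prove that the hole converges, and we give its end state in closed form in the absence of radiation. For the pair $l=1$, $m=\pm1$ we determine the quenching threshold at leading order in the coupling. We do so both at fixed spin and near the superradiant bound, where the equations are solved by Bessel functions. The few-percent threshold turns out to be special to equal amplitudes. We also bound the spin-down time independently of the rest of the seed, and show that weak gravitational-wave losses perturb the hole only slightly at all times.
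\end{abstract}

\section{Introduction}

The superradiant instability \cite{review} removes rapidly rotating black holes from part of the mass--spin (Regge) plane, so spin measurements constrain ultralight bosons \cite{AD,BCP}. Ficarra, Pani and Witek \cite{FPW,Ficarra} asked how this picture depends on the initial cloud. They integrated two-mode models numerically and found that a large counter-rotating component can quench the instability. They also found that the usual Regge gap persists and that further forbidden regions appear.

Later analytic work has concentrated on co-rotating modes grown from small seeds \cite{Guo,Hui,NR}. Hui et al.\ \cite{Hui} observed that conservation laws fix the outcome of a transition between two such levels. Neves and Rosa \cite{NR} cast the competition between two axion species in Lotka--Volterra form, and argued that only the lightest of many species survives. Recent studies add scattering between levels \cite{CSW,BGSW,FR}. To our knowledge, there is no convergence proof or classification of end states for general seeds, and no formula for the quenching threshold. We derive these below within the quasi-adiabatic model, without numerical integration. Units are such that $G=c=1$.

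\section{End state of a multi-mode cloud}

Consider a Kerr black hole with mass $M$, angular momentum $J=\chi M^2$, horizon radius $r_+=M(1+\sqrt{1-\chi^2})$ and angular velocity $\OH=\chi/2r_+$. Label by $i$ the bound modes present in the seed. Mode $i$ has frequency $\omega_i>0$, azimuthal number $m_i$, energy $x_i$ and angular momentum $k_ix_i$, where $k_i=m_i/\omega_i$. The quasi-adiabatic equations \cite{BCP,FPW}, in differential form and for any number of modes, are
\begin{equation}\label{model}
\dot x_i=(\Gamma_i-\Lambda_i)x_i,\qquad \dot M=-\sum_i\Gamma_ix_i,\qquad \dot J=-\sum_ik_i\Gamma_ix_i,\qquad \Gamma_i=\gamma_i(M,J)\,(k_i\OH-1).
\end{equation}
The rates $\Lambda_i(t)\ge0$ describe losses such as gravitational-wave emission. A state-dependent loss is included by evaluating it along the solution. As in \cite{FPW}, the frequencies are constant, the spin axis is fixed and there is no accretion. We assume the following.

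\begin{itemize}
\item[(A1)] Each $\gamma_i\ge0$ is continuous on $\{M>0,\ |J|\le M^2\}$ and can vanish only where $k_i\OH=1$. Each $\Gamma_i$ is locally Lipschitz for $|J|<M^2$, and each $\Lambda_i$ is continuous. Initially $|J_0|<M_0^2$ and $x_i(0)>0$.
\item[(A2)] If there are countably many modes, then $(1+|k_i|)\gamma_i$, the local Lipschitz constants and $\Lambda_i$ are bounded on compact sets uniformly in $i$. Also $\sum_i(1+|k_i|)x_i(0)<\infty$, and the closure of $\{k_i\}$ contains no interval.
\end{itemize}
The last condition holds, for example, if all $\omega_i$ equal the boson mass parameter $\mu$. The initial totals are
\[
E=M_0+\sum_ix_i(0),\qquad L=J_0+\sum_ik_ix_i(0),
\]
and they are conserved when $\Lambda_i=0$.

Let $b=Mr_+/2$ be the squared irreducible mass \cite{Chr}, which is proportional to the horizon area. We use the standard identities
\begin{equation}\label{kerr}
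M^2=b+\frac{J^2}{4b},\qquad \OH=\frac{J}{4Mb},\qquad J=\frac{4b^{3/2}\OH}{\sqrt{1-4b\OH^2}},\qquad M-\OH J=\frac{M}{1+4M^2\OH^2}.
\end{equation}
Moreover $|J|\le2b$, $2M|\OH|\le1$ and $M^2\le2b$, with equality only at extremality. The first law reads $\dd M-\OH\,\dd J=\theta\,\dd b$, with $\theta=(1-J^2/4b^2)/2M$.

\begin{lemma}\label{conv}
The solution of \eqref{model} exists and is subextremal for all $t\ge0$. The area does not decrease, $\Pi=|J|+\sum_i|k_i|x_i$ does not increase, and $(M,J)$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
Local existence and uniqueness follow from Picard's theorem in the norm $\sum_i(1+|k_i|)|x_i|$, and the $x_i$ stay positive. Put $\zeta_i=k_i\OH-1$. The first law gives the familiar link between superradiance and the area theorem \cite{Bek,Hui},
\begin{equation}\label{area}
\theta\dot b=\sum_i\gamma_ix_i\zeta_i^2\ge0 .
\end{equation}
Since $M+\sum_ix_i\le E$, we have $\sqrt{b_0}\le M\le E$. For $J>0$ we have $\dot\Pi\le\sum_i(|k_i|-k_i)\Gamma_ix_i\le0$, because modes with $k_i<0$ are absorbed. The case $J<0$ is symmetric. On the set of times where $J=0$, all $\Gamma_i\le0$ and $\dot J=0$ almost everywhere. Thus $\Pi$ does not increase.

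Let $\delta=1-\chi^2$. Using $\chi=2r_+\OH$ and $M\chi^2=r_+(1-\sqrt\delta)$, we find
\[
\dot\delta=\frac{4r_+}{M^2}\sum_i\gamma_ix_i\,\zeta_i(\zeta_i+\sqrt\delta)\ \ge\ -\frac{r_+}{M^2}\,\delta\sum_i\gamma_ix_i .
\]
The coefficient of $\delta$ is bounded, so extremality is not reached in finite time. The solution is therefore global.

The monotone function $b$ has a finite limit $b_\infty$. By \eqref{kerr} it remains to show that $\OH$ converges. Suppose it does not. Then there is a compact interval $W$ of positive length, strictly between $\liminf\OH$ and $\limsup\OH$, at a distance $c>0$ from all the numbers $1/k_i$. For $\OH\in W$ we have $|\zeta_i|\ge c|k_i|$, so \eqref{area} gives $|\dot J|\le\theta\dot b/c$. The change of $J$ during successive crossings of $W$ therefore tends to zero. By the third identity in \eqref{kerr}, evaluated at $b_\infty$, its modulus tends to a positive number. This is a contradiction.
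\end{proof}

We now identify the limit. Reversing the axis if necessary, take $L\ge0$. Let
\[
w=\inf\{\omega_i/m_i:\ m_i>0\}\in[0,\infty]
\]
be the lowest pattern speed among the modes that rotate with $L$, with $w=\infty$ if there are none. For $0<w<\infty$ define
\[
F=E-wL,\qquad g(M)=\frac{M}{1+4w^2M^2},\qquad \bar M=\min\Big\{E,\frac1{2w}\Big\}.
\]
The function $g$ increases on $(0,1/2w]$ to its maximum $1/4w$.

\begin{theorem}\label{end}
Let all $\Lambda_i=0$. The end state does not depend on the functions $\gamma_i$, and is as follows.
\begin{itemize}
\item[(i)] If $0<w<\infty$, $2wM_0<1$ and $F\le g(\bar M)$, then $\OH\to w$ and
\begin{equation}\label{final}
M_\infty=\frac{2F}{1+\sqrt{1-16w^2F^2}},\qquad J_\infty=L-\frac{E-M_\infty}{w}.
\end{equation}
\item[(ii)] If $w=0$, then $(M_\infty,J_\infty)=(E,0)$.
\item[(iii)] In all other cases the whole cloud is absorbed, and $(M_\infty,J_\infty)=(E,L)$.
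\end{itemize}
\end{theorem}

\begin{proof}
Write $\Omega_\infty=\lim\OH$. If $k_i\Omega_\infty>1$, then $\Gamma_i$ has a positive limit and $x_i$ grows without bound, which is impossible. Hence
\begin{equation}\label{kkt}
k_i\Omega_\infty\le1\quad\text{for all }i,
\end{equation}
and in particular $\Omega_\infty\le w$.

Call a set of modes \emph{damped} if each member has $k_i\Omega_\infty<1$ and all members satisfy $k_i\OH\le1$ after some common time. Each such $x_i$ then decreases to zero. By dominated convergence, the energy and angular momentum of a damped set tend to zero. There are four possibilities.
\begin{itemize}
\item If $\Omega_\infty<0$, the set $\{k_i\ge0\}$ is damped. Then $L\le J_\infty<0$, which we have excluded.
\item If $\Omega_\infty=0$, the set $\{|k_i|\le K\}$ is damped for every $K$, and the other modes hold an energy of at most $\Pi(0)/K$. So $M_\infty=E$ and $J_\infty=0$. If in addition $w>0$, the set $\{k_i\ge0\}$ is damped, so $L\le J_\infty$ and $L=0$.
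\item If $0<\Omega_\infty<w$, the set of all modes is damped and the limit is $(E,L)$.
\item If $\Omega_\infty=w>0$, the set $\{wk_i\le1-\eta\}$ is damped for every $\eta\in(0,1)$. The other modes contribute at most $\eta E$ to $\sum_i(1-wk_i)x_i$, so this sum tends to zero. Hence $M_\infty-wJ_\infty=F$.
\end{itemize}
This settles the cases $w=0$ and $w=\infty$. For $0<w<\infty$, using \eqref{kerr}, two alternatives remain:
\[
\text{(S)}\quad \Omega_\infty=w,\ \ g(M_\infty)=F,\ \ M_\infty\le\bar M;
\qquad\quad
\text{(A)}\quad \Omega_\infty<w,\ \ (M_\infty,J_\infty)=(E,L).
\]
If $F>g(\bar M)$, only (A) is possible.

Suppose then that $F\le g(\bar M)\le1/4w$. Since $1-wk_i\ge0$ for all $i$, we have $M-wJ\le F\le1/4w$ at all times. At $M=1/2w$ this would force $J\ge M^2$, contrary to Lemma~\ref{conv}. So $2wM-1$ never vanishes and keeps its initial sign.

If $2wM_0>1$, then (S) would require an extremal limit with $M_\infty=1/2w$. This gives $b_\infty=1/8w^2<M_0^2/2<b_0$, contradicting \eqref{area}, so (A) holds.

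If $2wM_0<1$, then (A) would give $E\le1/2w$ and $\OH(E,L)<w$. Since $\OH$ increases with $J$ at fixed mass, this means $F>g(E)=g(\bar M)$, a contradiction. So (S) holds, and solving $g(M_\infty)=F$ gives \eqref{final}.
\end{proof}

For a single mode and a negligible seed, \eqref{final} is the known saturation formula (see Eq.~(2.18) of \cite{Hui}). Theorem~\ref{end} proves the selection rules proposed in \cite{Hui,NR} for arbitrary seeds, and states exactly when a cloud survives. Case (ii) says that a seed containing arbitrarily large positive $m$ leaves a Schwarzschild hole with all the energy, although this takes far longer than any astrophysical time.

The condition on $M_0$ cannot be dropped. Take a single mode, with $F$ slightly below $1/4w$. The line $M-wJ=F$ then meets the subextremal region in two pieces. Choose $(E,L)$ on the heavier piece. A hole starting on that piece absorbs its cloud, whereas one starting on the lighter piece synchronizes, with a smaller final area. So the totals alone do not fix the end state, and it need not maximize the area.

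\section{Quenching by a counter-rotating mode}

We first record a property of any seed whose frequencies do not exceed $\mu$. It holds with or without losses.

\begin{lemma}\label{inv}
Let $\omega_i\le\mu$ for all $i$. While $\OH\ge\mu$, every term $k_i\Gamma_ix_i$ is nonnegative, and neither $J$ nor $\OH$ increases. Each of the inequalities $\OH\le\mu$ and $\OH\ge-\mu$ persists once it holds.
\end{lemma}

\begin{proof}
For $\OH\ge\mu$, modes with $m_i>0$ have $\Gamma_i\ge0$ and the others have $\Gamma_i\le0$. Thus $\dot J\le0$, while $\dot b\ge0$ by \eqref{area}. For $J>0$, the function $\OH=J/[2\sqrt{b(4b^2+J^2)}]$ increases with $J$ and decreases with $b$, so it does not increase in time. In particular it cannot rise through $\mu$. The statement about $-\mu$ follows by reflection.
\end{proof}

The main example in \cite{FPW,Ficarra} consists of the modes $l=1$, $m=\pm1$, with $\omega=\mu$. Call their energies $x$ and $y$, so that the amplitude ratio is $\lambda=\sqrt{y/x}$. With $\alpha=M\mu$ and $\rho=2\mu r_+$, the rates used there are Detweiler's \cite{Det}:
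\[
\Gamma_\pm=\frac{\alpha^9}{24M}(\pm\chi-\rho)\big[1-\chi^2+(\pm\chi-\rho)^2\big]=\Upsilon\,(\pm\sigma-1),
\qquad
\sigma=\frac{\chi(1+3\rho^2)}{\rho(1+2\chi^2+\rho^2)} .
\]
Here $\Upsilon=\alpha^9\rho(1+2\chi^2+\rho^2)/24M>0$. The rates satisfy (A1), and $\sigma>1$ exactly when $\OH>\mu$. This is the Regge gap, namely $\alpha<1/2$ and $\chi>\chi_c(\alpha)=4\alpha/(1+4\alpha^2)$. Set
\[
M_S=x+y,\qquad D=x-y=\mu(L-J),\qquad \epsilon=\frac{M_{S0}}{M_0},\qquad q=\frac{\lambda_0^2-1}{\lambda_0^2+1},
\]
so that $D_0=-qM_{S0}$. In this section $\Lambda_\pm=0$ and the hole starts in the gap. The net energy flux into the cloud is
\begin{equation}\label{flux}
\dot M_S=\Upsilon(\sigma D-M_S).
\end{equation}
Following \cite{FPW,Ficarra}, we call the instability \emph{quenched} if $\dot M_S\le0$ for all $t\ge0$. By Lemma~\ref{inv}, both modes are absorbed once $\OH\le\mu$. Only the initial phase $\OH>\mu$ therefore matters.

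\begin{theorem}\label{fast}
(a) At any coupling, $M_\infty<M_0$ if and only if
\begin{equation}\label{lower}
\epsilon<\frac{\alpha_0\,[\chi_0-\chi_c(\alpha_0)]}{1+q},
\end{equation}
and no such seed quenches the instability. If $\lambda_0>1$, every seed with $\epsilon\ge\alpha_0\chi_0/q$ quenches it.

(b) Fix $\chi_0\in(0,1)$ and $\lambda_0$, and let $\alpha_0\to0$. If $\lambda_0<1$, then for small enough $\alpha_0$ no seed quenches the instability. Otherwise let $\epsilon_-$ be the infimum of the values of $\epsilon$ that quench it, and $\epsilon_+$ the supremum of those that do not. Then
\begin{align}
\epsilon_\pm&=\max_{0\le\chi\le\chi_0}\frac{\chi(\chi_0-\chi)}{2(1+\sqrt{1-\chi^2})(1+2\chi^2)}+O(\alpha_0) &&(\lambda_0=1),\label{equal}\\
\epsilon_\pm&=\alpha_0\chi_0\,\frac{\lambda_0^2+1}{\lambda_0^2-1}\,\big[1+O(\alpha_0^{1/2})\big] &&(\lambda_0>1).\label{unequal}
\end{align}
\end{theorem}

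\begin{proof}
(a) Here $w=\mu$ and $2\mu M_0<1$. Also
\[
E-\mu L=M_0[1-\alpha_0\chi_0+(1+q)\epsilon],\qquad g(M_0)=M_0[1-\alpha_0\chi_c(\alpha_0)],
\]
so \eqref{lower} is the inequality $E-\mu L<g(M_0)$. For $L\ge0$, Theorem~\ref{end} shows that this is equivalent to $M_\infty<M_0$. For $L<0$ the inequality fails, and Theorem~\ref{end} with the axis reversed gives $M_\infty\ge E+\mu L=M_0+\mu J_0+2x(0)>M_0$. A quenched evolution has nondecreasing $M$, so it cannot satisfy \eqref{lower}.

If $q>0$ and $\epsilon\ge\alpha_0\chi_0/q$, then $L\le0$. Hence $D<0$ throughout the initial phase, and \eqref{flux} is negative.

(b) As $\alpha_0\to0$ the initial value of $\sigma$ diverges. For $\lambda_0<1$ we have $D_0/M_{S0}=-q>0$, so \eqref{flux} is positive at $t=0$ whatever $\epsilon$ is.

For $\lambda_0\ge1$ put $j=\mu(J_0-J)=D-D_0$. Then
\begin{equation}\label{flux2}
\dot M_S/\Upsilon=\sigma j+(M-M_0)-(1+q\sigma)M_{S0}.
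\end{equation}
During the initial phase $x$ increases, $y$ decreases and $J>0$. Therefore $|M-M_0|\le j\le\alpha_0M_0$. It follows, uniformly in the seed, that
\[
j=\alpha_0M_0\,[\chi_0-\chi+O(\alpha_0)],\qquad
\alpha_0\sigma=h(\chi)\,[1+O(\alpha_0)],\qquad
h(\chi)=\frac{\chi}{2(1+\sqrt{1-\chi^2})(1+2\chi^2)} .
\]
In this phase $0<\chi\le\chi_0+O(\alpha_0)$. Since $\Omega_\infty\le\mu$ by \eqref{kkt}, $\chi$ takes every value in $[5\alpha_0,\chi_0]$ during the phase.

For $q=0$, the right side of \eqref{flux2} equals $M_0[h(\chi)(\chi_0-\chi)-\epsilon+O(\alpha_0)]$. This proves \eqref{equal}.

For $q>0$, evaluate \eqref{flux2} when $\chi=\alpha_0^{1/2}$, where $\sigma\sim\alpha_0^{-1/2}/4$. It is positive if
\[
M_{S0}<\frac{(\sigma-1)j}{1+q\sigma}=\frac{\alpha_0\chi_0M_0}{q}\,\big[1+O(\alpha_0^{1/2})\big].
\]
Together with (a), this proves \eqref{unequal}.
\end{proof}

The maximum in \eqref{equal} is $3.3\%$ for $\chi_0=0.8$ and rises to $4.7\%$ as $\chi_0\to1$. This explains the few-percent scale found numerically, and shows that at weak coupling it is special to equal amplitudes. For $\lambda_0>1$ the threshold vanishes with the coupling, so the rule that small seeds are harmless \cite{FPW,Ficarra} is not uniform in $\alpha_0$. A seed with $\epsilon>\alpha_0\chi_0/q$ has $L<0$, and by Theorem~\ref{end} it even reverses the spin.

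For the parameters of \cite{Ficarra} ($\alpha_0=0.075$, $\chi_0=0.8$, $\lambda_0=1$), the bound \eqref{lower} is $3.8\%$. This agrees with the superradiant phase seen at $2.5\%$ \cite{FPW} and its absence at $5\%$. However, a negative net flux does not mean that the superradiant mode stops growing. At $\epsilon=5\%$, Eq.~\eqref{final} gives $M_\infty=1.013\,M_0$ and $\chi_\infty=0.297$, and $x$ rises from $0.025\,M_0$ to $0.037\,M_0$.

\medskip
Theorem~\ref{fast}(b) does not cover holes close to the superradiant bound, where $\chi_0$ is of order $\alpha_0$. That regime can be solved exactly. Define
\[
u=\frac{x}{4\alpha_0^2M_0},\quad v=\frac{y}{4\alpha_0^2M_0},\quad d=u-v,\quad n=u+v,\quad s_0=\frac{\chi_0}{4\alpha_0},\quad p=s_0+d_0 ,
\]
and let $\alpha_0\to0$ with $s_0>1$, $u_0$ and $v_0$ fixed. We have $J=4\alpha_0M_0^2(p-d)$ and $M=M_0[1-4\alpha_0^2(n-n_0)]$. On bounded sets of $(d,n)$ it follows that $\sigma=p-d+O(\alpha_0^2)$, and likewise for its first derivatives. In the time $\tau=\int\Upsilon\,\dd t$, the limiting equations are
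\begin{equation}\label{LV}
u'=(s-1)u,\qquad v'=-(s+1)v,\qquad s=p-u+v .
\end{equation}
This is a counter-rotating analogue of the Lotka--Volterra system of \cite{NR}. For $p>1$, set $\nu=(p-1)/2$ and $z=\sqrt{uv}$. In terms of modified Bessel functions, define
\[
C(z,\lambda)=\frac{\lambda K_{\nu+1}(z)-K_\nu(z)}{I_\nu(z)+\lambda I_{\nu+1}(z)},
\qquad
C_*=\begin{cases}\dfrac{\pi}{2\sin\pi\nu}, & 1<p\le2,\\[3mm]
C\Big(\dfrac p8\sqrt{p^2-4},\ \sqrt{\dfrac{p-2}{p+2}}\Big), & p>2.\end{cases}
\]

\begin{theorem}\label{slow}
Along \eqref{LV} we have $z=z_0e^{-\tau}$, and for $p>1$ the quantity $C(z,\lambda)$ is constant. The instability is quenched
\begin{itemize}
\item[(i)] always, if $p\le1$;
\item[(ii)] exactly when $C(z_0,\lambda_0)\le C_*$, if $1<p<2s_0$;
\item[(iii)] exactly when $s_0d_0\le n_0$, if $p\ge2s_0$.
\end{itemize}
Except possibly when equality holds in the criteria of (ii) and (iii), the full two-mode system has the same outcome for all sufficiently small $\alpha_0$.
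\end{theorem}

\begin{proof}
From \eqref{LV}, $z'=-z$ and $\lambda'=-s\lambda$. Since $u=z/\lambda$ and $v=z\lambda$, we obtain the Riccati equation
\[
\frac{\dd\lambda}{\dd z}=\frac{p\lambda}{z}-1+\lambda^2 .
\]
For constant $C$, put $Z_0=K_\nu+CI_\nu$ and $Z_1=K_{\nu+1}-CI_{\nu+1}$. The Bessel recurrences \cite{DLMF} give
\[
\partial_zZ_0=\frac\nu zZ_0-Z_1,\qquad \partial_zZ_1=-\frac{\nu+1}{z}Z_1-Z_0 .
\]
Hence $\lambda=Z_0/Z_1$ solves the Riccati equation, and solving for $C$ gives the first integral. Note that $\partial_\lambda C>0$.

The flux is $f=n'=sd-n$. The strip $|s|\le1$ is forward invariant, and $f<0$ there. While $s\ge1$ we have $-s'=d'=(s-1)u+(s+1)v>0$, and
\begin{equation}\label{mono}
(e^\tau f)'=e^\tau(2s-p)\,d' .
\end{equation}

\emph{Case $p\le1$.} While $s\ge1$ we have $d=p-s\le0$, so $f<0$. Also $u\ge u_0$ and $v$ decays exponentially, so $s=p-u+v$ falls below $1$ in finite time.

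\emph{Case $p>2$.} The orbit reaches $s\le p/2$, since otherwise $u$ would grow exponentially while $u=p-s+v$ stays bounded. By \eqref{mono}, $e^\tau f$ has its maximum over the phase $s>1$ at $s=\min\{s_0,p/2\}$. This proves (iii).

If $s_0>p/2$, the maximum lies on the line $d=p/2$, where $f=p^2/4-\sqrt{p^2/4+4z^2}$. So $f\le0$ there exactly when $z\ge p\sqrt{p^2-4}/8$. At equality, $\lambda^2=(n-d)/(n+d)=(p-2)/(p+2)$. Now regard $C$ as a function of $(z,d)$. Since $d=z(1/\lambda-\lambda)$, we have $\partial_dC<0$. Conservation of $C$ gives $z\,\partial_zC=d'\,\partial_dC<0$ on the line. Thus the condition on $z$ is equivalent to $C\le C_*$.

\emph{Case $1<p\le2$.} Now $0<\nu\le1/2$, and $e^\tau f$ increases throughout the phase $s>1$. From $K_\nu=C_*(I_{-\nu}-I_\nu)$ we get $Z_0=C_*I_{-\nu}+(C-C_*)I_\nu$. As $z\to0$,
\[
z^\nu Z_0=a\,[1+a_1(C-C_*)z^{2\nu}+O(z^2)],\qquad a,a_1>0 .
\]
We have $u=zZ_1/Z_0=2\nu-z\,\partial_z\ln(z^\nu Z_0)$ and $v=z^2/u=O(z^2)$. Therefore
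\[
s-1=2\nu-u+v=2\nu a_1(C-C_*)z^{2\nu}+o(z^{2\nu}).
\]
If $C>C_*$, then $f=(s-1)u-(s+1)v$ is eventually positive. If $C<C_*$, the orbit crosses $s=1$, where $f=-2v<0$, and so $f<0$ at all earlier times by \eqref{mono}. An orbit with $C=C_*$ is a limit of quenched orbits and is itself quenched. This completes (ii).

\emph{Small $\alpha_0$.} If $f>0$ at some time, the same holds for the full system by continuous dependence. In the quenched cases other than those of equality, we have shown that $f<0$ up to a finite time at which either $|s|<1$ or $1<s<p/2$. The full system shares this property for small $\alpha_0$. In the first situation Lemma~\ref{inv} concludes the argument. In the second, as long as $\sigma>1$, the variable $d$ increases and $u,v$ stay bounded. The exact flux $f=\sigma d-n$ obeys
\[
f'=\partial_d(\sigma d)\,d'+(d\,\partial_n\sigma-1)f,\qquad \partial_d(\sigma d)=p-2d+O(\alpha_0^2)<0 .
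\]
So $f$ remains negative.
\end{proof}

\section{Regge plane and gravitational-wave losses}

Theorem~\ref{end} gives the late-time form of the forbidden regions reported in \cite{FPW,Ficarra}. Take the two-mode model with fixed $\epsilon$ and $\lambda_0$, and with arbitrary $M_0$ and $\chi_0\in[0,1)$. A hole that absorbs its cloud has $M=(1+\epsilon)M_0$ and $J=\chi_0M_0^2-q\epsilon M_0/\mu$. Hence every end state lies either on the curves $|\chi|=\chi_c(\alpha)$ with $\alpha\le1/2$, or in the part with $|\OH|<\mu$ of the band
\begin{equation}\label{band}
0\le\chi+\frac{q\,\epsilon}{(1+\epsilon)\,\alpha}<\frac1{(1+\epsilon)^2}.
\end{equation}
Conversely, each point of \eqref{band} with $\alpha\le1/2$ and $|\chi|<\chi_c(\alpha)$ is an end state. Indeed, it equals $(E,L)$ for suitable initial data, and these have $F>g(E)$. The edges of the band are therefore the exact boundaries of the additional forbidden regions in this range.

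Observational constraints also require the gap to empty in a finite time, and a real field radiates. We thus return to arbitrary seeds and restore the losses.

\begin{theorem}\label{gap}
(a) Suppose that all $\omega_i\le\mu$, that $\mu<\Omega_1<\OH(0)$, and that mode $1$ has $m_1>0$. Let $\Gamma_{\min}>0$ be the minimum of $\Gamma_1$ over the compact set of Kerr states
\[
\Delta=\{b\ge b_0,\ J\le J_0,\ \OH\ge\Omega_1\}.
\]
If $\Lambda_1\le\bar\Lambda<\Gamma_{\min}$, then $\OH<\Omega_1$ for all
\begin{equation}\label{time}
t>\frac{1}{\Gamma_{\min}-\bar\Lambda}\,\ln\Big(1+\frac{J_0}{k_1x_1(0)}\Big),
\end{equation}
whatever the other modes, their energies and their losses.

(b) Every mode with $\int_0^\infty\Lambda_i^2\,\dd t<\infty$ satisfies $m_i\Omega_\infty\le\omega_i$.

(c) Suppose that the end state of Theorem~\ref{end} is subextremal. For each $\eta>0$ there is $\bar\Lambda>0$ such that, if all $\Lambda_i\le\bar\Lambda$, the point $(M,J)$ stays within $\eta$ of the lossless solution for all $t\ge0$.
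\end{theorem}

\begin{proof}
(a) Suppose $\OH(t)\ge\Omega_1$. By Lemma~\ref{inv} and \eqref{area}, the hole lies in $\Delta$ throughout $[0,t]$. With $\beta=\Gamma_{\min}-\bar\Lambda$, we then have $x_1(t')\ge x_1(0)e^{\beta t'}$ for $t'\le t$. No mode adds angular momentum to the hole, so
\[
J_0>J_0-J(t)\ge\int_0^tk_1\Gamma_1x_1\,\dd t'\ge k_1x_1(0)\,(e^{\beta t}-1).
\]
This is incompatible with \eqref{time}.

(b) By Lemma~\ref{conv}, $\Gamma_i$ has a limit. By the Cauchy--Schwarz inequality, $\int_0^t\Lambda_i\,\dd t'=O(\sqrt t)$. A positive limit of $\Gamma_i$ would therefore make $x_i$ unbounded.

(c) Let the subscript $\infty$ refer to the lossless end state $P_\infty=(M_\infty,J_\infty)$, and put $H=M-\Omega_\infty J$. By \eqref{kkt}, the quantity $H+\sum_i(1-k_i\Omega_\infty)x_i$ cannot increase for any losses, and its sum is nonnegative. Hence
\[
H\le E-\Omega_\infty L=H(P_\infty)
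\]
at all times, where the equality holds in each case of Theorem~\ref{end}.

Choose a closed subextremal disc $U$ about $P_\infty$, of diameter less than $\eta$, on which $|J|<2b_\infty$. On $U$, the inequality $b\ge b_\infty$ implies $M\ge(b_\infty+J^2/4b_\infty)^{1/2}$. The right side is strictly convex in $J$, with slope $\Omega_\infty$ at $J_\infty$. So $b\ge b_\infty$ implies $H>H(P_\infty)$ on $U\setminus\{P_\infty\}$. By compactness there is $b_1<b_\infty$ such that $b\le b_1$ on $\partial U\cap\{H\le H(P_\infty)\}$.

Choose $T$ such that the lossless solution is inside $U$, with $b>b_1$, for all $t\ge T$. For small $\bar\Lambda$, Gr\"onwall's inequality keeps the two solutions within $\eta$ on $[0,T]$ and places the lossy one inside $U$, with $b>b_1$, at time $T$. Since $b$ does not decrease, the lossy solution can never reach $\partial U$.
\end{proof}

The gravitational-wave fluxes of \cite{FPW} correspond to $(\Lambda_+,\Lambda_-)=\alpha^{14}(x,y)/160M^2$. The radiated energy $\int(\Lambda_+x+\Lambda_-y)\,\dd t$ is at most $E$, so both rates are square integrable. By (b), the hole ends outside the Regge gap for every two-mode seed, quenched or not. This proves the persistence of the gap observed in \cite{Ficarra}.

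Part (a) shows that the usual single-mode estimate of the spin-down time \cite{ABH} is valid for any seed, provided the rate is minimized over $\Delta$. Its proof uses only the signs of the horizon fluxes and the inequality $\dot x_1\ge(\Gamma_1-\bar\Lambda)x_1$. It therefore also applies with scattering between levels, if all horizon flux is carried by waves with $0<\omega\le\mu$ and if $\bar\Lambda$ bounds the total depletion rate of mode $1$. Strong self-interactions can violate the last condition, and they are known to delay the spin-down \cite{CSW}.

\section{Conclusion}

We have determined the end state of the lossless quasi-adiabatic equations for arbitrary multi-mode seeds. It depends only on the total energy and angular momentum, the lowest pattern speed and one inequality on the initial mass, and weak radiation changes a subextremal end state only slightly. For the pair $m=\pm1$ we have found the quenching threshold at leading order in the coupling. At fixed spin it is a few percent only for equal amplitudes, it is of order $\alpha_0$ when the counter-rotating mode dominates, and it does not exist when the co-rotating mode dominates. Near the superradiant bound it is given by a Bessel first integral. No choice of the other modes can keep a hole deep in the Regge gap beyond the time \eqref{time}.

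At finite coupling we have bounds on the quenching threshold but no closed formula, and the value \eqref{equal} relies on the rate formula used in \cite{FPW}. All our statements concern the rate equations rather than the full Einstein--Klein--Gordon system. In particular, Theorems~\ref{end}--\ref{slow} neglect frequency shifts and the scattering induced by self-gravity \cite{BGSW,FR}, which can matter for heavy clouds.

\end{document}
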